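\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ev}{ev}
\newcommand{\op}{\textup{op}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\begin{document}

\title[Auslander's theorem for Calabi--Yau algebras]{Auslander's theorem
for Hopf actions on twisted Calabi--Yau algebras}
\author{Claude}
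\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act with trivial homological
determinant on a twisted Calabi--Yau algebra $A$. Assuming neither a
grading nor a chain condition, we prove that the Auslander map
$A\#H\to\End(A_{A^H})$ is the projection onto a direct factor if and
only if its target has a finite resolution by finitely generated
projective right $A$-modules. This finiteness condition can fail, but it
holds whenever $A$ is noetherian. It follows that Auslander's theorem
holds for all such inner faithful actions on noetherian twisted
Calabi--Yau domains over an algebraically closed field of characteristic
zero. We also give a necessary and sufficient condition for actions with
arbitrary homological determinant and, in dimension two, a version for
Hopf algebras that are not semisimple.
\end{abstract}

\subjclass[2020]{16T05, 16E65, 16E40, 16S40}

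\keywords{Auslander's theorem, twisted Calabi--Yau algebra, Hopf algebra
action, homological determinant, Van den Bergh duality}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

We work over a field $\kk$, which is arbitrary except where we say
otherwise. Algebras are nonzero, bimodules are $\kk$-central, and
$\otimes$ stands for $\otimes_\kk$. A module is called {\it perfect} if
it has a finite resolution by finitely generated projective modules.

An action of a Hopf algebra $H$ on an algebra $A$ gives rise to the
{\it Auslander map}
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
\rho\colon A\#H\longrightarrow \End(A_{A^H}),\qquad
\rho(a\#h)(x)=a(h\cdot x).
\end{equation}
Auslander \cite{Aus} proved that $\rho$ is bijective when a finite
subgroup of $SL_n(\mathbb C)$ acts on a polynomial ring. This is how the
McKay correspondence passes from representations of the group to modules
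over the quotient singularity. We study $\rho$ in the following setting.

\begin{hypothesis}\label{hyp}
The algebra $A$ is {\it twisted Calabi--Yau} [Definition~\ref{def:CY}],
$H$ is a semisimple (so finite dimensional) Hopf algebra, and $A$ is an
$H$-module algebra with {\it trivial homological determinant}
[Definition~\ref{def:hdet}].
\end{hypothesis}

No grading, filtration, chain condition or growth condition is imposed.
Artin--Schelter (AS) regular algebras are twisted Calabi--Yau
\cite[Lemma~1.2]{RRZ}, and for actions preserving their grading our
notion of trivial homological determinant is the usual one
[Lemma~\ref{lem:hdet}]. Other twisted Calabi--Yau algebras include
enveloping algebras, quantized enveloping algebras, quantized coordinate
rings, and group algebras of torsion-free polycyclic-by-finite groups
\cite{BZ}. For the graded case, Chan, Kirkman, Walton and Zhang made the
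following conjecture, with $\kk$ algebraically closed of characteristic
zero.

\begin{conjecture}[{\cite[Conjecture~0.2]{CKWZ}}]\label{conj}
If a semisimple Hopf algebra acts homogeneously, inner faithfully and
with trivial homological determinant on a noetherian AS regular algebra
generated in degree one, then $\rho$ is an isomorphism.
\end{conjecture}

Their main theorem \cite[Theorem~0.3]{CKWZ} is the case of dimension
two. Criteria and further cases were obtained by Mori--Ueyama \cite{MU}
and Bao--He--Zhang \cite{BHZ}, and the PI case by Zhu \cite{Zhu} and
Li--Zhu \cite{LZ}. Recently Sciandra \cite[Theorem~1.1]{Sc} proved the
conjecture over any field, and extended it to filtered actions whose
associated graded action satisfies its hypotheses. His proof uses local
cohomology over noetherian graded algebras. Our main result needs neither
the grading nor the noetherian hypothesis, and it identifies the only
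obstruction that appears when they are dropped.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thmA}
Under Hypothesis~\ref{hyp}, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\rho$ is surjective, and its kernel is generated by a
central idempotent.
\item[(b)] $\End(A_{A^H})$ is perfect as a right $A$-module.
\end{enumerate}
Both hold if $A$ is left noetherian, and also if $A$ is left coherent and
finitely generated as a left $A^H$-module.
\end{theorem}

Inner faithfulness [Definition~\ref{def:if}] removes the kernel in each
of the following situations.
\begin{enumerate}
\item[(G)] $A$ is connected graded, and the action preserves the grading.
\item[(D)] $A$ is an Ore domain, and $\kk$ is algebraically closed of
characteristic zero.
\end{enumerate}

\begin{theorem}[Theorem~\ref{thm:iso}]\label{thmB}
Assume Hypothesis~\ref{hyp}, that the action is inner faithful, and that
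{\rm(G)} or {\rm(D)} holds. Then $\rho$ is an isomorphism if and only if
$\End(A_{A^H})$ is perfect as a right $A$-module. In particular, $\rho$
is an isomorphism if $A$ is noetherian.
\end{theorem}

The noetherian case of (G) is Sciandra's theorem. Case (D) says that
Conjecture~\ref{conj} remains true for all noetherian twisted Calabi--Yau
domains, and for actions that need not preserve any grading or
filtration. The finiteness condition cannot be omitted, even for coherent
graded algebras of dimension two [Example~\ref{ex:wild}]. That example
has exponential growth. We do not know whether (b) holds for every
homogeneous action as in Hypothesis~\ref{hyp} on an AS regular algebra of
finite Gelfand--Kirillov dimension that is not assumed noetherian. Our
results also do not contain \cite[Corollary~4.15]{Sc}, which concerns
certain graded algebras of infinite global dimension.

Chen, Kirkman and Zhang \cite[Question~1.7]{CKZ} asked for a condition
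under which Auslander's theorem holds when the homological determinant is
not trivial. In general the homological determinant is an $A\#H$-module
$L$ [Definition~\ref{def:hdet}], and the exact condition is that $L$ be
generated by its invariants in codimension one.

\begin{theorem}[Theorem~\ref{thm:hdet}]\label{thmC}
Let a semisimple Hopf algebra $H$ act inner faithfully on a noetherian
twisted Calabi--Yau algebra $A$, and assume {\rm(G)} or {\rm(D)}. Let
$\mathfrak a$ be the annihilator in $A\#H$ of $L/AL^H$. Then $\rho$ is an
isomorphism if and only if the right module $(A\#H)/\mathfrak a$ has
grade at least two.
\end{theorem}

Finally, \cite[Question~8.5]{CKWZ0} asks about finite dimensional Hopf
algebras that need not be semisimple. In dimension two,
\cite[Theorem~0.3]{CKWZ} extends to all of them once $A$ is replaced by
$A\otimes P$, where $P$ is the projective cover of the trivial module. If
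$H$ is semisimple, then $P=\kk$.

\begin{theorem}[Theorem~\ref{thm:nonss}]\label{thmD}
Let a finite dimensional Hopf algebra $H$ act homogeneously, inner
faithfully and with trivial homological determinant on an AS regular
algebra $A$ of dimension two generated in degree one. Then the
$A\#H$-module $A\otimes P$ has the double centralizer property.
\end{theorem}

We deduce Theorems~\ref{thmA}--\ref{thmC} from two statements about
idempotent ideals in an arbitrary twisted Calabi--Yau algebra. As in
\cite{Sc}, we use that the ideal generated by the integral is idempotent
and stable under the Nakayama twist. In place of local cohomology we use
Van den Bergh duality \cite{VdB} and the cyclic symmetry of Hochschild
homology. These produce a trace map that is a right inverse of $\rho$.
Traces built from this symmetry are treated abstractly in \cite{PS}, and
Lauritzen and Thomsen \cite{LT} use the same duality to compare the left
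and right duals of a bimodule over division algebras.

Section~\ref{sec1} fixes notation and collects standard facts.
Section~\ref{sec2} contains the results on idempotent ideals, which are
applied to Hopf actions in Section~\ref{sec3}. Theorems~\ref{thmC}
and~\ref{thmD} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{Preliminaries}\label{sec1}

We write $\Hom_B$ for maps of left $B$-modules and $\Hom_{B^\op}$ for
maps of right $B$-modules. Bimodules are left modules over
$B^e=B\otimes B^\op$. For a complex of bimodules $M$ we put
$\HH^i(B,M)=\Hom_{D(B^e)}(B,M[i])$.

\subsection{Twisted Calabi--Yau algebras}

\begin{definition}\label{def:CY}
An algebra $B$ is {\it twisted Calabi--Yau} of dimension $d$ if it is a
perfect $B^e$-module, $\Ext^i_{B^e}(B,B^e)=0$ for $i\neq d$, and
$U=U_B:=\Ext^d_{B^e}(B,B^e)$ is an invertible bimodule.
\end{definition}

Such an algebra has left and right global dimension at most $d$. For
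complexes of bimodules put $\langle X,Y\rangle=X\Lo_{B^e}Y$, where $X$ is
a right $B^e$-module via $x(a\otimes b)=bxa$. Since $B$ is perfect over
$B^e$, we have Van den Bergh's duality \cite{VdB}
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
\HH^i(B,M)\cong H^{i-d}\langle U,M\rangle .
\end{equation}

As $U$ is invertible, each of its sub-bimodules has the form $JU$ for a
unique ideal $J$, and likewise the form $UJ'$. So the equation
\[
UJ=\sigma(J)U
\]
defines a permutation $\sigma$ of the ideals of $B$. It preserves
inclusions, sums and products. For a left module $M$ and a right module
$N$ we have
\begin{equation}\label{E1.1.2}\tag{E1.1.2}
JM=0\iff\sigma(J)(U\otimes_BM)=0,\qquad
N\sigma(J)=0\iff(N\otimes_BU)J=0.
\end{equation}
We call $J$ {\it stable} if $\sigma(J)=J$. If $U\cong B$ as bimodules,
every ideal is stable.

\subsection{The Auslander map of an idempotent}

Let $B$ be any algebra. We call an ideal $J$ {\it large} if the right
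module $B/J$ has grade at least two, that is, if
\[
\Hom_{B^\op}(N,B)=\Ext^1_{B^\op}(N,B)=0
\]
for $N=B/J$. The same then holds for every right module $N$ with $NJ=0$,
as one sees by writing $N$ as a quotient of a free $B/J$-module. Hence an
ideal containing a large ideal is large, and a product of large ideals is
large.

For a nonzero idempotent $e\in B$ we use the notation
\[
I=BeB,\qquad R=eBe,\qquad D=\End(Be_R),
\]
and $\rho\colon B\to D$ denotes left multiplication. Part (3) below is
due to Buchweitz \cite[Proposition~2.9]{Bu}.

\begin{lemma}\label{lem:idem}
With this notation, the following hold.
\begin{enumerate}
\item[(1)] $f\rho(x)=\rho(f(x))$ for $f\in D$ and $x\in Be$, and $\rho$
restricts to a bijection $Be\to De$. The kernel and cokernel of $\rho$
are killed on the right by $I$.
\item[(2)] If $NI=0$, then
$\Hom_{B^\op}(N,D)=\Ext^1_{B^\op}(N,D)=0$.
\item[(3)] $\rho$ is bijective if and only if $I$ is large.
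\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\in Be$ we have $f(xy)=f(x\cdot ey)=f(x)y$, which gives the
formula. Taking $x=e$ shows that $De=\rho(Be)$, and $\rho(x)(e)=x$ shows
injectivity on $Be$. The last assertion follows.

(2) The functor $F=\Hom_{R^\op}(Be,-)$ is right adjoint to the exact
functor $N\mapsto Ne$, and $D=F(Be)$. Applying $F$ to an injective
copresentation of $Be$ gives an injective copresentation of $D$. Its
terms receive no nonzero maps from $N$, because $Ne=0$.

(3) If $\rho$ is bijective, apply (2). If $I$ is large, then by (1) the
map $\rho$ is injective and splits as a map of right modules. Its
cokernel then embeds in $D$, so it is zero by (2).
\end{proof}

\subsection{Hopf algebra actions}

Let $H$ be a finite dimensional Hopf algebra, $A$ a left $H$-module
algebra, and $B=A\#H$. Then $B$ is free of finite rank over $A$ on both
sides, and it is a Frobenius extension of $A$ \cite{KT}. Thus
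\begin{equation}\label{E1.2.1}\tag{E1.2.1}
\Ext^i_{B^\op}(N,B)\cong\Ext^i_{A^\op}(N,A)
\end{equation}
for every right $B$-module $N$.

\begin{definition}\label{def:if}
The action is {\it inner faithful} if no nonzero Hopf ideal of $H$
annihilates $A$.
\end{definition}

The annihilator of $\bigoplus_{j\geq0}A^{\otimes j}$ is a Hopf ideal
\cite{PQ}. So for an inner faithful action this $H$-module is faithful.

Now let $H$ be semisimple, and let $e\in H$ be its integral with
$\epsilon(e)=1$. Then $R\cong A^H$, and $Be=Ae$ and $eB=eA$ are
isomorphic to $A$ as right and left $A^H$-modules, respectively. Under
these identifications the map $\rho$ of Lemma~\ref{lem:idem} is
\eqref{E0.0.1}.

Suppose in addition that $A$ is twisted Calabi--Yau. A theorem of Le Meur
\cite[Theorem~3]{LM} says that $B$ is then twisted Calabi--Yau of the
same dimension, and that $U_B$ is a smash product of $U_A$ with $H$. In
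particular, $U_Be$ is the left $A$-module $U_A$ with its natural
$H$-action. A $B$-module is perfect if and only if it is perfect over
$A$, because $B$ has finite global dimension and is free of finite rank
over $A$.

\begin{definition}\label{def:hdet}
The {\it homological determinant} of the action is the left $B$-module
$L=U_Be\cong U_B\otimes_BA$. It is {\it trivial} if $L\cong A$ as left
$B$-modules, that is, if $U_A$ is free as a left $A$-module on one
$H$-invariant element.
\end{definition}

In case (G) the module $L$ is graded and free of rank one over $A$. So
$L=Au$, where $h\cdot u=\eta(h)u$ for a character $\eta$ of $H$.

\begin{lemma}\label{lem:hdet}
Let $A$ be twisted Calabi--Yau of dimension $d$, and $H$ semisimple.
\begin{enumerate}
\item[(1)] If the homological determinant is trivial, then $I=BeB$ is
stable.
\item[(2)] In case {\rm(G)}, the homological determinant is trivial if
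and only if $H$ acts trivially on $\Ext^d_A(\kk,\kk)$. This is the
condition of \cite[Definition~1.6]{CKWZ}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_B$.

(1) A left module $M$ is killed by $I$ if and only if $\Hom_B(Be,M)=0$.
Since $U\otimes_BBe\cong Be$, we have
$\Hom_B(Be,M)\cong\Hom_B(Be,U\otimes_BM)$. So $I$ kills $M$ if and only
if it kills $U\otimes_BM$. By \eqref{E1.1.2}, the ideals $I$ and
$\sigma(I)$ kill the same left modules, so they are equal.

(2) Applying \eqref{E1.1.1} to $\Hom_\kk(\kk,Be)$ gives
\[
\Ext^d_A(\kk,A)^H\cong\Ext^d_B(\kk,Be)\cong\kk\otimes_BL .
\]
The right side is nonzero exactly when $\eta=\epsilon$, that is, when
$L\cong A$. The map $\Ext^d_A(\kk,A)\to\Ext^d_A(\kk,\kk)$ is an
$H$-linear surjection of one-dimensional spaces, and the assertion
follows.
\end{proof}

\section{Idempotent ideals in twisted Calabi--Yau algebras}\label{sec2}

In this section $B$ is any twisted Calabi--Yau algebra, of dimension $d$,
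and $U=U_B$. The Calabi--Yau duality enters through the next lemma.

\begin{lemma}\label{lem:cyc}
Let $X$ and $X'$ be bimodules with $U\otimes_BX\cong X'\otimes_BU$. For
every bounded above complex of bimodules $Y$ and every $i$,
\[
\HH^i(B,X\Lo_BY)\cong\HH^i(B,Y\Lo_BX').
\]
\end{lemma}

\begin{proof}
For bounded above complexes of bimodules we have
$\langle M,N\rangle\cong\langle N,M\rangle$ and
$\langle M\Lo_BN,P\rangle\cong\langle M,N\Lo_BP\rangle$. Both follow from
the definitions after replacing the complexes by complexes of projective
bimodules. Since $U$ is projective on each side,
\[
\begin{aligned}
\langle U,X\Lo_BY\rangle
&\cong\langle U\otimes_BX,Y\rangle
\cong\langle X'\otimes_BU,Y\rangle
\cong\langle X',U\otimes_BY\rangle\\
&\cong\langle U\otimes_BY,X'\rangle
\cong\langle U,Y\Lo_BX'\rangle .
\end{aligned}
\]
Now apply \eqref{E1.1.1}.
\end{proof}

Fix an injective resolution $B\to E$ of bimodules. Its terms are
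injective as left modules and as right modules, since $B^e$ is free over
$B$ and over $B^\op$.

\begin{theorem}\label{thm:ideal}
Let $J=J^2$ be a stable ideal of $B$ that is perfect as a left module.
Then left multiplication $\lambda\colon B\to\End(J_B)$ is surjective, and
its kernel is $B(1-z)$ for a central idempotent $z$.
\end{theorem}

\begin{proof}
Put $C=B/J$. The complex $\Hom_B(J,E)$ consists of bimodules, via
$(a\varphi b)(x)=\varphi(xa)b$. Choose a quasi-isomorphism
$Y\to\Hom_B(J,E)$ with $Y$ a bounded above complex of projective
bimodules. Evaluation is a map of complexes of bimodules
\[
\ev\colon J\otimes_BY\longrightarrow E .
\]

Since $J$ is perfect on the left, $Y\otimes_BC\cong\RHom_B(J,C)$ in
$D(B^e)$. By adjunction,
\[
\HH^0(B,Y\otimes_BC)\cong\Hom_{B^e}(J,C)=0,
\]
where the vanishing holds because $J=J^2$ and $JC=0$. As $J$ is stable,
$U\otimes_BC=U/UJ=U/JU=C\otimes_BU$. Therefore Lemma~\ref{lem:cyc} gives
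\[
\HH^0(B,C\otimes_BY)=0 .
\]
From the exact sequence $0\to J\otimes_BY\to Y\to C\otimes_BY\to0$ we see
that the map
\[
\HH^0(B,J\otimes_BY)\longrightarrow\HH^0(B,Y)=\Hom_{B^e}(J,B)
\]
is surjective. Lift the inclusion $\iota\colon J\to B$ to a morphism
$B\to J\otimes_BY$ in $D(B^e)$, and let $c\in H^0(J\otimes_BY)$ be the
image of $1$. Then $bc=cb$ for all $b\in B$. If the cocycle
$\sum x_i\otimes y_i$ represents $c$, then $y:=\sum x_iy_i$ is a cocycle
of $Y$ representing $\iota$. For $x\in J$ we get
\begin{equation}\label{E2.2.1}\tag{E2.2.1}
cx=xc=\Big[\sum xx_i\otimes y_i\Big]=[x\otimes y].
\end{equation}

Let $f\in\End(J_B)$. Then $f\otimes1$ is an endomorphism of
$J\otimes_BY$ as a complex of right modules. Define
\[
\tau(f)=\ev\big((f\otimes1)c\big)\in H^0(E)=B .
\]
For $x\in J$, equation \eqref{E2.2.1} yields
\[
\tau(f)x=\ev\big((f\otimes1)(cx)\big)=\ev[f(x)\otimes y]
=\iota(f(x))=f(x).
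\]
So $f=\lambda(\tau(f))$, and $\lambda$ is surjective.

The element $z=\tau(1)=\ev(c)$ is central, and $1-z\in\ker\lambda$. If
$n\in\ker\lambda$, then $nc=0$, so $nz=0$ and $n=n(1-z)$. Thus
$\ker\lambda=B(1-z)$, and taking $n=1-z$ shows that $z^2=z$.
\end{proof}

We return to the notation of Lemma~\ref{lem:idem}.

\begin{theorem}\label{thm:idem}
Let $e\in B$ be a nonzero idempotent such that $I=BeB$ is stable. The
following are equivalent.
\begin{enumerate}
\item[(a)] $\rho\colon B\to D$ is surjective, and its kernel is generated
by a central idempotent.
\item[(b)] $D$ is perfect as a right $B$-module.
\end{enumerate}
Both hold if $I$ is perfect as a left $B$-module.
\end{theorem}

\begin{proof}
If (a) holds, then $D$ is a direct summand of $B$, so (b) holds.

Assume (b). Let $K$ be the cone of $\rho$ in $D(B^e)$, and put
$K^\vee=\RHom_{B^\op}(K,B)$ and $Y=\Hom_{B^\op}(D,E)$. Note that $Y$ is a
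complex of $(B,D)$-bimodules, via $(b\varphi f)(g)=b\varphi(fg)$.
Evaluation at $1$ gives a map $\pi\colon Y\to E\cong B$, whose cone is
$K^\vee[1]$. Tensoring with $D$, we obtain a triangle
\begin{equation}\label{E2.3.1}\tag{E2.3.1}
K^\vee\Lo_BD\longrightarrow Y\Lo_BD\xrightarrow{\ \pi\otimes1\ }D
\longrightarrow K^\vee\Lo_BD[1].
\end{equation}

We claim that $\HH^1(B,K^\vee\Lo_BD)=0$. Let
$X=U^{-1}\otimes_BD\otimes_BU$. By Lemma~\ref{lem:cyc}, and because $K$
is a perfect complex of right modules,
\[
\HH^1(B,K^\vee\Lo_BD)\cong\HH^1(B,X\Lo_BK^\vee)
\cong\HH^1\big(B,\RHom_{B^\op}(K,X)\big).
\]
As a right module, $X$ is a direct summand of a finite sum of copies of
$D\otimes_BU$. By \eqref{E1.1.2} and the stability of $I$, the
equivalence $-\otimes_BU$ and its inverse preserve the class of right
modules killed by $I$. So Lemma~\ref{lem:idem}(2) holds with $X$ in place
of $D$. The cohomology of $K$ lies in degrees $-1$ and $0$, and is killed
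on the right by $I$ by Lemma~\ref{lem:idem}(1). Hence
$\RHom_{B^\op}(K,X)$ has cohomology only in degrees $\geq2$, and the
claim follows.

By the claim and \eqref{E2.3.1}, the element $1\in\HH^0(B,D)$ lifts to
$\HH^0(B,Y\Lo_BD)$. This gives $c\in H^0(Y\Lo_BD)$ with
$(\pi\otimes1)(c)=1$ and $bc=cb$ for all $b\in B$. Let
$m\colon Y\Lo_BD\to Y$ be the right action of $D$, and put
\[
\tau=m(c)\in H^0(Y)=\Hom_{B^\op}(D,B).
\]
Since $b\tau=\tau b$ for all $b$, the map $\tau\colon D\to B$ is a
bimodule map. In particular $z=\tau(1)$ is central.

Next we show that $ze=e$. Let $j\colon Y\to Y\Lo_BD$ be induced by
$\rho$. Then $mj=1$ and $(\pi\otimes1)j=\rho\pi$. Because $Be\to De$ is
bijective, $j$ maps $H^0(Y)e$ bijectively onto $H^0(Y\Lo_BD)e$. Write
$ce=j(\varphi)$. Applying $m$ gives $\varphi=\tau e$, so
$\pi(\varphi)=ze$. Applying $\pi\otimes1$ gives $\rho(e)=\rho(ze)$. As
$\rho$ is injective on $Be$, we get $ze=e$.

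For $f\in D$ and $x\in Be$, Lemma~\ref{lem:idem}(1) now gives
\[
\tau(f)x=\tau(f\rho(x))=\tau(\rho(f(x)))=f(x)z=f(x).
\]
So $\rho\tau$ is the identity of $D$, and $1-z\in\ker\rho$. If
$\rho(n)=0$, then $nz=\tau(\rho(n))=0$. As in the previous proof, $z$ is
idempotent and $\ker\rho=B(1-z)$. This proves (a).

Finally, suppose that $I$ is perfect on the left, and let $z$ be given by
Theorem~\ref{thm:ideal} for $J=I$. Then $\ker\rho=\ker\lambda=B(1-z)$.
This ideal meets $I$ trivially, since $z$ acts as the identity on $I$.
Given $g\in D$, define $f\in\End(I_B)$ by
\[
f\Big(\sum x_iy_i\Big)=\sum g(x_i)y_i\qquad(x_i\in Be,\ y_i\in eB).
\]
This is well defined. Indeed, if $\sum x_iy_i=0$, then
$w=\sum g(x_i)y_i$ satisfies $wx=g(\sum x_iy_ix)=0$ for all $x\in Be$, so
$w\in I\cap\ker\rho=0$. By Theorem~\ref{thm:ideal}, $f=\lambda(b)$ for
some $b\in B$. Restricting to $Be$ gives $g=\rho(b)$, so (a) holds.
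\end{proof}

\begin{corollary}
Let $B$ be left noetherian, with $U\cong B$ as bimodules and with no
central idempotents other than $0$ and $1$. Then
$B\cong\End(Be_{eBe})$ for every nonzero idempotent $e$. \qed
\end{corollary}

\section{Auslander's theorem for twisted Calabi--Yau algebras}\label{sec3}

In this section $H$ is semisimple, $B=A\#H$, and $e$ is the integral of
$H$ with $\epsilon(e)=1$.

\subsection{Surjectivity}

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp}, conditions {\rm(a)} and {\rm(b)} of
Theorem~\ref{thmA} are equivalent. They hold if $A$ is left noetherian,
and also if $A$ is left coherent and finitely generated as a left
$A^H$-module.
\end{theorem}

\begin{proof}
The algebra $B$ is twisted Calabi--Yau, and $I=BeB$ is stable by
Lemma~\ref{lem:hdet}(1). Since perfectness over $B$ and over $A$ agree,
the equivalence follows from Theorem~\ref{thm:idem}.

It remains to see that, in the two cases listed, $I$ is perfect as a left
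$A$-module. If $A$ is finitely generated as a left $A^H$-module, then
$eB=\sum_{i=1}^rRy_i$ for some $y_i\in eB$, and $I=\sum_{i=1}^rBy_i$. So
in both cases $A$ is left coherent, and $I$ is a finitely generated
submodule of the free $A$-module $B$. As $A$ has finite global dimension,
$I$ is perfect.
\end{proof}

\subsection{Injectivity}

By Theorem~\ref{thm:main}, injectivity is a question about central
idempotents. For group algebras, case (D) of the next lemma is known from
\cite[Theorem~3.1]{CE}; for case (G) compare \cite{LZ,Sc}. The use of the
trace form below is due to Linchenko \cite{Li}, and the rigidity argument
is in the spirit of Etingof--Walton \cite{EW}.

\begin{lemma}\label{lem:central}
Suppose that the action is inner faithful and that {\rm(G)} or {\rm(D)}
holds. Then $0$ and $1$ are the only central idempotents of $B$.
\end{lemma}

\begin{proof}
Let $z$ be a central idempotent. It suffices to show that $z\in H$.
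Indeed, centrality then gives $\sum z_1\cdot a\otimes z_2=a\otimes z$ for
all $a\in A$. By induction on $j$, the element $z$ acts on
$A^{\otimes j}$ as $\epsilon(z)$, so $z=\epsilon(z)$ by inner
faithfulness.

In case (G), the center of $B$ is a commutative $\mathbb N$-graded ring.
Its idempotents have degree zero, so $z\in B_0=H$.

Assume (D). The action extends to the quotient division ring $Q$ of $A$
\cite[Theorem~2.2]{SVO}. Let $Z$ be the center of $Q$, and let $\Lambda$
be the centralizer of $Q$ in $Q\#H$. Then $z$ is a central idempotent of
the $Z$-algebra $\Lambda$. Elements of $\Lambda$ that are independent
over $Z$ are left independent over $Q$, by the usual shortest relation
argument. So $\dim_Z\Lambda<\infty$.

The dual Hopf algebra $H^*$ is semisimple with $S^2=1$ \cite{LR}. It acts
on $Q\#H$ by $f\cdot(q\#h)=\sum q\#h_1f(h_2)$, and this makes $\Lambda$
an $H^*$-module algebra over $Z$. Let $\theta(b)\in Q$ be the result of
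letting $b\in\Lambda$ act on $1\in Q$. Then $b$ acts on $Q$ by
$q\mapsto q\theta(b)$, so $\theta\colon\Lambda\to Q$ is an
antihomomorphism. For dual bases $\{h_i\}$ of $H$ and $\{f_i\}$ of $H^*$,
\begin{equation}\label{E3.2.1}\tag{E3.2.1}
b=\sum\theta(f_i\cdot b)\#h_i .
\end{equation}

Let $\ell_b$ be left multiplication by $b$ on $\Lambda$, and let $T(b)$
be its trace over $Z$. Since $\ell_{f\cdot b}=\sum f_1\ell_bS(f_2)$ and
$S^2=1$, we have $T(f\cdot b)=\epsilon(f)T(b)$. So the form $T(ab)$ is
$H^*$-invariant, and its kernel is $H^*$-stable. In characteristic zero
this kernel is the Jacobson radical of $\Lambda$. As $\theta$ kills
nilpotent elements, \eqref{E3.2.1} shows that the kernel is zero. Let
$\{p_i\}$ and $\{q_i\}$ be dual bases for the form. Then
$\sum p_i\otimes q_i\in\Lambda\otimes_Z\Lambda$ is $H^*$-invariant, and
\[
\sum bp_i\otimes q_i=\sum p_i\otimes q_ib\quad(b\in\Lambda),\qquad
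\sum p_iq_i=1 .
\]
The second identity holds because $\sum T(q_ibp_i)=T(b)$ for all $b$.

Let $\delta$ be a $\kk$-derivation of $Z$. We extend it to an
$H^*$-linear derivation of $\Lambda$. Since $H^*$ is split semisimple,
$\Lambda\cong Z\otimes W$ as a $Z\otimes H^*$-module, for some
$H^*$-module $W$. Put $\nabla=\delta\otimes1$ and
\[
\omega(a,b)=a\nabla(b)-\nabla(ab)+\nabla(a)b .
\]
Then $\omega\colon\Lambda\otimes_Z\Lambda\to\Lambda$ is a Hochschild
$2$-cocycle that is linear over $Z$ and over $H^*$. The map
$g(a)=\sum p_i\omega(q_i,a)$ is also linear over $Z$ and $H^*$, and the
cocycle identity gives
\[
ag(b)-g(ab)+g(a)b
=\sum p_i\big(\omega(q_ia,b)-\omega(q_i,ab)+\omega(q_i,a)b\big)
=\omega(a,b).
\]
So $\partial=\nabla-g$ is an $H^*$-linear derivation extending $\delta$.

Derivations kill central idempotents. Hence $\partial(b)=0$ for
$b=f\cdot z$ and any $f\in H^*$. Applying $\partial$ to the minimal
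equation of $b$ over $Z$, we find that $\delta$ kills its coefficients.
This holds for every $\delta$, so the coefficients are algebraic over
$\kk$, and therefore lie in $\kk$. Then $\theta(b)$ is an element of the
division ring $Q$ that is algebraic over $\kk$, so $\theta(b)\in\kk$. By
\eqref{E3.2.1}, $z\in H$.
\end{proof}

\begin{theorem}\label{thm:iso}
Assume Hypothesis~\ref{hyp}, that the action is inner faithful, and that
{\rm(G)} or {\rm(D)} holds. Then $\rho$ is an isomorphism if and only if
$\End(A_{A^H})$ is perfect as a right $A$-module. This is the case if $A$
is left noetherian, and also if $A$ is left coherent and finitely
generated as a left $A^H$-module.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main} and Lemma~\ref{lem:central}, noting that
$\rho\neq0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\kk$ be algebraically closed of characteristic zero. Let $A$ be a
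noetherian AS regular domain, or the enveloping algebra of a finite
dimensional Lie algebra. Let $G$ be a finite group of arbitrary algebra
automorphisms of $A$. The module $U_A$ is free of rank one and all units
of $A$ are scalars, so $G$ acts on a generator of $U_A$ by a character.
If this character is trivial, for instance if $G$ is a perfect group,
then $A\#\kk G\cong\End(A_{A^G})$ by Theorem~\ref{thm:iso}.
\end{example}

\begin{example}\label{ex:wild}
The finiteness condition can fail. Let $\operatorname{char}\kk\neq2$ and
\[
A=\kk\langle x_1,x_2,x_3\rangle/(x_1^2+x_2^2+x_3^2).
\]
This is a coherent twisted Calabi--Yau algebra of dimension two
\cite{Zh,Pi}. Let $H=\kk\langle g\rangle$, where $g$ has order two, fixes
$x_1$ and $x_2$, and negates $x_3$. The relation is invariant, so the
homological determinant is trivial.

In $C=B/BeB$ we have $g=-1$, and hence $C\cong A/(x_3)$. This is a domain
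in which $x_1\neq0$. So $\Tor^A_2(C,\kk)$, the kernel of the map
$c\mapsto\sum cx_i\otimes x_i$, is zero. Therefore the ideal $(x_3)$ is a
nonzero free right $A$-module. A projection of it onto $A$ is surjective,
so it is not left multiplication by an element of $A$. Thus
$\Ext^1_{A^\op}(C,A)\neq0$. By \eqref{E1.2.1} and
Lemma~\ref{lem:idem}(3), $\rho$ is not an isomorphism.
\end{example}

\section{Actions with arbitrary homological determinant}\label{sec4}

We keep the notation of Section~\ref{sec3}, but no longer assume that
$L=U_Be$ is trivial.

\begin{theorem}\label{thm:hdet}
Let $A$ be noetherian and twisted Calabi--Yau. Suppose that the action is
inner faithful and that {\rm(G)} or {\rm(D)} holds. Then $\rho$ is an
isomorphism if and only if the annihilator $\mathfrak a$ in $B$ of
$L/AL^H$ is large.
\end{theorem}

\begin{proof}
Write $U=U_B$. We have $AL^H=BeL=IL$, so $I\subseteq\mathfrak a$. If
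$\rho$ is an isomorphism, then $I$ is large by Lemma~\ref{lem:idem}(3),
and so is $\mathfrak a$.

Conversely, let $\mathfrak a$ be large. We first note that $\sigma$
preserves largeness. Indeed, suppose that $J$ is large and
$N\sigma(J)=0$. Then $N\otimes_BU$ is killed by $J$, by \eqref{E1.1.2}.
As $U$ is finitely generated projective,
\[
\Ext^i_{B^\op}(N,B)\cong\Ext^i_{B^\op}(N\otimes_BU,U)=0\qquad(i=0,1).
\]

From $\mathfrak aUe\subseteq IU$ we get
$\mathfrak a\sigma(I)U=\mathfrak aUeB\subseteq IU$. So
$\mathfrak a\sigma(I)\subseteq I$, and by induction
\begin{equation}\label{E4.1.1}\tag{E4.1.1}
\mathfrak a\,\sigma(\mathfrak a)\cdots\sigma^{j-1}(\mathfrak a)\,
\sigma^j(I)\subseteq I\qquad(j\geq1).
\end{equation}
Let $J=\sum_{j\geq0}\sigma^j(I)$, a nonzero idempotent ideal. Since $B$
is noetherian, $J=\sum_{j=0}^r\sigma^j(I)$ for some $r\geq1$. We have
$\sigma(J)\subseteq J$, and the chain
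$J\subseteq\sigma^{-1}(J)\subseteq\cdots$ stabilizes, so $J$ is stable.
By Theorem~\ref{thm:ideal} and Lemma~\ref{lem:central}, the map
\[
B\longrightarrow\End(J_B)=\Hom_{B^\op}(J,B)
\]
is bijective; the equality holds because $J=J^2$. This says that $J$ is
large. By \eqref{E4.1.1}, $I$ contains the product
$\mathfrak a\,\sigma(\mathfrak a)\cdots\sigma^{r-1}(\mathfrak a)J$ of
large ideals. So $I$ is large, and Lemma~\ref{lem:idem}(3) applies.
\end{proof}

In case (G) the criterion involves a single space of semi-invariants.
Recall that $L=Au$ with $h\cdot u=\eta(h)u$. Put $\chi=\eta\circ S$ and
\[
A_\chi=\{a\in A\mid h\cdot a=\chi(h)a\text{ for all }h\in H\}.
\]
Then $L^H=A_\chi u$. For a group acting linearly on a polynomial ring,
$\chi$ is the determinant of the action on $A_1$. We call $A$
{\it Cohen--Macaulay} if the grade of every nonzero finitely generated
graded module $M$ equals $\GKdim A-\GKdim M$.

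\begin{corollary}
Let a semisimple Hopf algebra act homogeneously and inner faithfully on a
noetherian Cohen--Macaulay AS regular algebra $A$. Then $\rho$ is an
isomorphism if and only if $A_\chi$ generates a left ideal with
$\GKdim(A/AA_\chi)\leq\GKdim A-2$. (The zero module has dimension
$-\infty$.)
\end{corollary}

\begin{proof}
Let $M=L/IL$, which is $A/AA_\chi$ as a left $A$-module. It is a
$(B,R)$-bimodule. It is finitely generated over $R$, because $U_B$ is
finitely generated over $B$ and $Be$ is finitely generated over $R$.
Acting on homogeneous generators embeds $B/\mathfrak a$ in a finite sum
of shifts of $M$. Also $M$ is a cyclic $B/\mathfrak a$-module. So
$\GKdim B/\mathfrak a=\GKdim M$. Now use \eqref{E1.2.1} and
Theorem~\ref{thm:hdet}.
\end{proof}

\section{Nonsemisimple Hopf actions in dimension two}\label{sec5}

If $H$ is not semisimple, the map \eqref{E0.0.1} need not be surjective.
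In characteristic $p>0$, let $g$ act on $\kk[x,y]$ by $x\mapsto x$ and
$y\mapsto x+y$. Then $g$ has order $p$ and determinant one, but
$a\mapsto x^{-1}(g(a)-a)$ is a nonzero map of degree $-1$ that is linear
over the invariants.

We therefore let $e\in H$ be a primitive idempotent with $\epsilon(e)=1$.
Then $P=He$ is the projective cover of the trivial module, and
$Be=A\otimes P$ for $B=A\#H$. A finite dimensional $H$-module is killed
by $e$ if and only if it has no trivial composition factor. In this
section, trivial homological determinant means that $H$ acts trivially on
the top group $\Ext^d_A(\kk,\kk)$. For the semisimple case of the next
theorem see \cite{CKWZ}, and \cite{Cr} for an approach through quivers.

\begin{theorem}\label{thm:nonss}
Let a finite dimensional Hopf algebra $H$ act homogeneously, inner
faithfully and with trivial homological determinant on an AS regular
algebra $A$ of dimension two generated in degree one. Then
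$\rho\colon B\to\End(Be_{eBe})$ is an isomorphism.
\end{theorem}

\begin{proof}
The algebra $A$ is noetherian. It is generated by $V=A_1$ subject to one
quadratic relation, and by hypothesis this relation spans a trivial
$H$-module. Let $C=B/BeB$. The $H$-linear complexes
\begin{equation}\label{E5.1.1}\tag{E5.1.1}
0\to C_{n-1}\to V\otimes C_n\to C_{n+1}\to0
\end{equation}
are the graded pieces of the Koszul complex computing $\Tor^A(\kk,C)$.
This is finite dimensional, so \eqref{E5.1.1} is exact for all $n$ beyond
some $n_0$.

No $C_n$ has a trivial composition factor, because $eC=0$. By
\eqref{E5.1.1} and induction on $j$, neither does
$V^{\otimes j}\otimes C_n$ when $n>n_0+j$. By inner faithfulness,
$\bigoplus_{j=0}^rV^{\otimes j}$ is a faithful $H$-module for some $r$,
so every simple $H$-module is one of its composition factors.

Suppose that $n>n_0+r$ and that $C_n$ has a composition factor $W$. Then
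$W^*\otimes W$ is a subquotient of $V^{\otimes j}\otimes C_n$ for some
$j\leq r$, and it maps onto the trivial module. This is a contradiction.
Hence $C$ is finite dimensional, and $\Ext^i_{A^\op}(C,A)=0$ for
$i=0,1$. The result follows from \eqref{E1.2.1} and
Lemma~\ref{lem:idem}(3).
\end{proof}

\begin{example}
Theorem~\ref{thm:nonss} does not extend to dimension three. Let
$\operatorname{char}\kk>2$, and let $H$ be the restricted enveloping
algebra of $\mathfrak{gl}_2$. Let it act on $A=\kk[x,y,w]$, by the
natural representation on $\kk x\oplus\kk y$ and by the character
$-\operatorname{tr}$ on $\kk w$. The Lie algebra acts faithfully and with
trace zero on $A_1$. So the action is inner faithful, with trivial
homological determinant.

Let $M$ be the $B$-module $A/wA$, twisted by the character
$2\operatorname{tr}$. On $M_n$ the identity matrix
$\mathbf 1\in\mathfrak{gl}_2$ acts as $n+4$. The Casimir element $\Omega$
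of $\mathfrak{sl}_2$, suitably normalized, acts as $(n+1)^2$ on $M_n$ and
as $1$ on the trivial module. So $\Omega-(\mathbf 1-3)^2$ kills $M$, but
acts as $-8\neq0$ on the trivial module. Hence $M$ has no trivial
composition factor. The antiautomorphism $a\#h\mapsto S(h)a$ of $B$ turns
$M$ into a right module killed by $e$, and $\Ext^1_{A^\op}(M,A)\neq0$. By
\eqref{E1.2.1} and Lemma~\ref{lem:idem}(3), $\rho$ is not an isomorphism.
\end{example}

\end{document}
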